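\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\reals{{\mathbb R}}
\def\cplx{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathbf E}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}

\begin{document}

\title{Ramsey and coloring bounds for lines in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every set of $n$ lines in $\reals^d$, for $d\ge 3$, contains
$\sqrt n$ pairwise intersecting lines or $\Omega(\sqrt n/\log^{3/2}n)$
pairwise disjoint lines. Hence the Erd\H os--Hajnal exponent of intersection
graphs of lines is $1/2$. This answers a question of Cardinal, Payne and
Solomon~\cite{CPS}, who placed the exponent between $1/3$ and $1/2$.

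For lines in real projective space we remove the logarithm altogether and
obtain the tight bound $\Theta(\sqrt n)$. This follows from a coloring
theorem: if a finite set of lines lies on a surface of degree $D$ in
projective 3-space, and at most $w$ of the lines pairwise intersect, then
the set can be split into
$$
O\left(w+\frac{D\log w}{\log D}\right)
$$
classes of pairwise skew lines.
\end{abstract}

\section{Introduction}

Let $L$ be a set of $n$ distinct lines, either in $\reals^d$ or in the real
projective space $\P^3$. The \emph{intersection graph} $G(L)$ has the lines
of $L$ as its vertices, and two lines are adjacent if they have a common
point. We write $\omega(L)$, $\alpha(L)$ and $\chi(L)$ for its clique number,
independence number and chromatic number. The Ramsey problem for lines asks
how small $\max\{\alpha(L),\omega(L)\}$ can be. Take $k$ parallel planes in
$\reals^3$ and $k$ lines in each of them, with all $n=k^2$ directions
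distinct. The intersection graph, in $\reals^3$ as well as in $\P^3$, is a
disjoint union of $k$ cliques of size $k$, so
\begin{equation} \label{eq:ex}
\alpha(L)=\omega(L)=\sqrt n .
\end{equation}
The \emph{Erd\H os--Hajnal exponent} of intersection graphs of lines in
$\reals^3$ is the supremum of the numbers $\delta$ for which
$\max\{\alpha(L),\omega(L)\}=\Omega(n^\delta)$ always holds. It is at most
$1/2$ by (\ref{eq:ex}), and it is positive by the theorem of Alon et
al.~\cite{APPRS} on semi-algebraic graphs.

The best previous lower bounds that we know of are due to Cardinal, Payne and
Solomon, who combined the incidence bounds of Guth and Katz~\cite{GK} with
Tur\'an's theorem.\footnote{%
  All logarithms are to base $2$, all implied constants are absolute, and
  $n\ge 2$.}

\begin{theorem}[Cardinal, Payne and Solomon~\protect{\cite[Theorems 3.7 and 3.8]{CPS}}]
\label{th:cps}
Every set $L$ of $n$ lines in $\reals^3$ satisfies
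$\max\{\alpha(L),\omega(L)\}=\Omega(n^{1/3})$. Every set $L$ of $n$ lines in
$\P^3$ satisfies $\omega(L)\ge\sqrt n$ or $\alpha(L)=\Omega(\sqrt n/\log n)$.
\end{theorem}

They left the value of the exponent in $\reals^3$ as an open question. The gap
between their two statements is caused by parallel lines. The bounds of Guth
and Katz deteriorate when a plane contains many more than $\sqrt n$ lines. In
$\P^3$ such a plane supplies a large clique. In $\reals^3$, on the other hand,
a plane with $n^{2/3}$ lines may contain only $n^{1/3}$ pairwise intersecting
lines and only $n^{1/3}$ parallel ones.

Our first result answers this question.

\begin{theorem} \label{th:aff}
Let $L$ be a set of $n$ distinct lines in $\reals^d$, for $d\ge 3$. Then
\begin{equation} \label{eq:aff}
\alpha(L)=\Omega\left(\frac{n}{\omega(L)\log n+\sqrt n\,\log^{3/2}n}\right).
\end{equation}
In particular, $\omega(L)\ge\sqrt n$ or
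$\alpha(L)=\Omega(\sqrt n/\log^{3/2}n)$, and the Erd\H os--Hajnal exponent of
intersection graphs of lines in $\reals^3$ is $1/2$.
\end{theorem}

Our second result concerns projective space. It bounds the chromatic number in
terms of the degree of a surface that contains the lines, however many lines
there are. The surface may be reducible and may have planar components.

\begin{theorem} \label{th:col}
Let $D,w\ge 2$, and let $L$ be a finite set of lines in $\P^3$ that lie on an
algebraic surface of degree at most $D$ and satisfy $\omega(L)\le w$. Then
$$
\chi(L)=O\left(w+\frac{D\log w}{\log D}\right).
$$
\end{theorem}

Any $n$ lines lie on a surface of degree at most $\sqrt{6n}$, which leads to
the following corollary.

\begin{corollary} \label{cor:proj}
Let $L$ be a set of $n$ distinct lines in $\P^3$.

\smallskip\noindent
(a) If $\omega(L)\ge 2$ then
$\chi(L)=O\left(\omega(L)+\sqrt n\,\log\omega(L)/\log n\right)$. In all cases,
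$$
\chi(L)=O\left(\omega(L)+\sqrt n\right) \quad\text{and}\quad
\alpha(L)=\Omega\left(\frac{n}{\omega(L)+\sqrt n}\right).
$$

\noindent
(b) $L$ can be partitioned into $O(\sqrt n)$ sets, each of which is
concurrent, coplanar, or pairwise skew. In particular,
$\max\{\alpha(L),\omega(L)\}=\Omega(\sqrt n)$.
\end{corollary}

These results compare with earlier work as follows.

\smallskip\noindent
(a) Theorem~\ref{th:aff} raises the exponent in Theorem~\ref{th:cps} from
$1/3$ to its optimal value. We do not know whether a logarithmic factor is
needed in the presence of many parallel lines.

\smallskip\noindent
(b) Corollary~\ref{cor:proj}(b) is tight by (\ref{eq:ex}), so it determines
the order of magnitude in the projective problem. For $2\le\omega(L)\le\sqrt n$,
part (a) improves the bound $\alpha(L)=\Omega(\sqrt n/\log\omega(L))$
of~\cite[Lemma 3.6]{CPS} by a factor of $\log n$.

\smallskip\noindent
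(c) The complement of $G(L)$ has chromatic number bounded in terms of its
clique number, as shown by Pach, Tardos and T\'oth~\cite{PTT}. This is false
for $G(L)$ itself; see Davies~\cite{Da} and Tomon~\cite{To1,To2}. In fact,
triangle-free examples with $\chi(L)=\Omega(n^{1/15})$ are constructed
in~\cite{To1}. Corollary~\ref{cor:proj}(a) shows that, in $\P^3$, one
nevertheless has $\chi(L)=\Theta(\omega(L))$ as soon as $\omega(L)\ge\sqrt n$.

\smallskip

The proof of Theorem~\ref{th:col} starts with a decomposition used by Sharir
and Solomon~\cite{SS} to count incidences on a surface. After $O(D^2)$ lines
are set aside, the rest are generators of ruled components, and these
intersect few other generators. For the lines that were set aside, the
Guth--Katz bound on intersecting pairs contains a logarithm, whereas the
corresponding bound on pairwise intersecting triples does not. We exploit this
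with a variant of a random process of Martinsson~\cite{Ma}. The main
additional ingredient in Theorem~\ref{th:aff} is a bound on the number of
intersections between lines that lie in \emph{different} rich planes
(Proposition~\ref{pr:cross}). This bound does not deteriorate as the planes
become richer.

\section{Proof of Theorem~\ref{th:col}} \label{sec:col}

\subsection{Preliminaries: Lines and ruled surfaces}

\paragraph{Cliques.}
Suppose that two lines in $\P^3$ meet at a point $P$ and span a plane $\pi$.
Every line that meets both of them passes through $P$ or lies in $\pi$. Hence,
for a set $L$ of lines in $\P^3$, the graph $G(L)$ has the following property.
\begin{quote}
$(*)$ \ The common neighbors of any two adjacent vertices can be covered by
two cliques.
\end{quote}
It also follows that every clique is concurrent or coplanar. Conversely,
concurrent sets and coplanar sets are cliques. Two real lines meet in
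$\P^3(\cplx)$ only if they meet in $\P^3$, so complexification does not change
$G(L)$.

\paragraph{Interpolation.}
The forms of degree $D$ in four variables form a space of dimension
$\binom{D+3}{3}$, and vanishing on a line imposes $D+1$ linear conditions.
Thus $n$ lines lie on a surface of degree at most $D$ whenever
$(D+2)(D+3)>6n$. In particular, this holds for $D=\lfloor\sqrt{6n}\rfloor$.

\paragraph{Rich points.}
A \emph{regulus} is a smooth quadric that contains lines. Its lines form two
\emph{rulings}, and each of its points lies on exactly one line of each
ruling. We use the bounds of Guth and Katz in the form stated in
\cite[Theorems 3.3 and 3.4]{CPS}. They carry over from $\reals^3$ to $\P^3$ by
a generic choice of the plane at infinity.

\begin{theorem}[Guth and Katz~\cite{GK}] \label{th:gk}
Consider $m$ lines in $\P^3$, at most $b$ of which lie in any plane or
regulus. For every $r\ge 2$, the number of points incident to at least $r$ of
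the lines is
$$
O\left(\frac{m^{3/2}}{r^2}+\frac{mb}{r^3}+\frac mr\right).
$$
\end{theorem}

\paragraph{Ruled surfaces.}
An irreducible surface $W\subset\P^3(\cplx)$ is \emph{ruled} if it is a union
of lines. It is \emph{singly ruled} if, in addition, it is neither a plane nor
a regulus. A line on a singly ruled surface $W$ is \emph{exceptional} if
infinitely many of its points lie on other lines of $W$. We call the remaining
lines of $W$ its \emph{generators}. If $W$ is a cone then it has a unique
apex.

Part (a) of the next lemma is the Cayley--Salmon bound; see Guth and
Katz~\cite{GK} or Koll\'ar~\cite{Ko}. Part (b) also goes back to Salmon, and
variants of it appear in both of these papers. The form given here is that of
Sharir and Solomon~\cite[Section 2.2 and Appendix]{SS}, read projectively.

\begin{lemma} \label{le:ruled}
Let $W\subset\P^3(\cplx)$ be an irreducible surface of degree $e$.

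\smallskip\noindent
(a) If $W$ is not ruled then it contains at most $11e^2$ lines.

\smallskip\noindent
(b) If $W$ is singly ruled then it has at most two exceptional lines. Any
other line $\ell$, whether contained in $W$ or not, meets at most $e$
generators of $W$ different from $\ell$, where intersections at the apex are
not counted if $W$ is a cone.
\end{lemma}

\paragraph{Two tools from probabilistic combinatorics.}
The generators will be colored with the following theorem.

\begin{theorem}[Alon, Krivelevich and Sudakov~\cite{AKS}] \label{th:aks}
Let $G$ be a graph of maximum degree at most $\Delta$, in which the
neighborhood of every vertex spans at most $\Delta^2/f$ edges, where
$2\le f\le\Delta^2$. Then $G$ has chromatic number $O(\Delta/\log f)$.
\end{theorem}

We also use McDiarmid's inequality~\cite{McD}. Let $U$ be a function of $k$
independent random variables, such that changing one variable changes $U$ by
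at most $1$. Then $\Pr[U\ge\E U+a]\le\exp(-2a^2/k)$ for every $a>0$.

\subsection{Random independent sets}

A graph of average degree $d$ has an independent set of density
$\Omega(1/d)$, and Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz} gained a factor
of $\log d$ for triangle-free graphs. When each neighborhood spans $t$ edges,
the gain in general is only $\log(d^2/t)$; see Theorem~\ref{th:aks}, and
\cite{DNR,Ha,Ma} for versions with a vertex ordering. In the critical case of
our application, $t$ is about $(d/\log d)^2$, so these results gain only
$\log\log d$. The next lemma shows that property $(*)$ restores the full
factor $\log d$.

\begin{lemma} \label{le:rand}
There is a constant $c_0>0$ for which the following holds. Let $G$ be a finite
graph with property $(*)$. Suppose that its vertices are ordered so that each
vertex has at most $d$ earlier neighbors, and these neighbors span at most $t$
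edges. Let $0<p\le 1/4$ satisfy
\begin{equation} \label{eq:p}
pd\le c_0\log(1/p) \quad\text{and}\quad p^2t\le c_0 .
\end{equation}
Then there is a random independent set $I$ such that $\Pr[v\in I]\ge p/2$ for
every vertex $v$.
\end{lemma}

The process below is a variant of the one introduced by Martinsson~\cite{Ma}
for triangle-free graphs; see also Dhawan~\cite{Dh}. The device of cutting off
large weights goes back to Johansson~\cite{Jo}. Here we also cut off the total
weight of every clique, and we control both cutoffs through moments of order
at most three.

\medskip

\noindent{\bf Proof.}
Number the vertices $1,\ldots,m$ in the given order, and let $N^-(v)$ be the
set of earlier neighbors of $v$. Initially $I$ is empty and every vertex $v$
has weight $z_0(v)=p$.

At step $i=1,\ldots,m$, put $x_i=z_{i-1}(i)$. Call $i$ \emph{active} if
$$
x_i\le\tfrac12 \qquad\text{and}\qquad
\sum_{u\in Q}y_u\le 1 \quad\text{for every clique } Q\subseteq N^-(i).
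$$
Put $y_i=x_i$ if $i$ is active, and $y_i=0$ otherwise. Note that $y_i$ is
determined by the first $i-1$ steps. With probability $y_i$, add $i$ to $I$ and
give weight $0$ to all its later neighbors. Otherwise, divide the weights of
all its later neighbors by $1-y_i$. No other weight changes, and $z_i$ denotes
the resulting weights. In particular, $z_m(v)=x_v$ for every $v$.

A vertex whose weight has dropped to $0$ is never added, so $I$ is
independent. Moreover, $\Pr[v\in I]=\E y_v$. By considering the last active
vertex of a clique, we see that
\begin{equation} \label{eq:clique}
\sum_{u\in Q}y_u\le\tfrac32 \qquad\text{for every clique $Q$ of $G$.}
\end{equation}
We will use the inequality $1/(1-y)\le 4^y$, valid for $0\le y\le 1/2$. Put
$B=16^9$.

\medskip

\noindent{\bf Claim.}
Every vertex $v$ satisfies $\E x_v=p$, and every clique $S$ of size two or
three satisfies $\E\prod_{v\in S}x_v\le Bp^{|S|}$.

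\medskip

\noindent{\bf Proof.}
Let $S$ be a clique with $1\le|S|\le 3$, and put $M_i=\prod_{v\in S}z_i(v)$.
Let $k_i$ be the number of later neighbors of $i$ in $S$. If $k_i=0$ then
$M_i=M_{i-1}$. Otherwise, $M_i$ equals $0$ with probability $y_i$, and equals
$M_{i-1}(1-y_i)^{-k_i}$ with probability $1-y_i$. Hence the expectation of
$M_i$, given the first $i-1$ steps, is $g_iM_{i-1}$, where
$$
g_i=(1-y_i)^{-\max\{k_i-1,\,0\}} .
$$
So $M_i/(g_1\cdots g_i)$ is a nonnegative martingale with initial value
$p^{|S|}$. If $|S|=1$ then all the $g_i$ equal $1$, which proves the first
assertion.

In general $g_i\le 16^{y_i}$, and $g_i=1$ unless $i$ is a common neighbor of
two vertices of $S$. By $(*)$, all such $i$ lie in a union of at most six
cliques. By (\ref{eq:clique}), the sum of their $y_i$ is at most $9$. Thus
$g_1\cdots g_m\le B$ always, and $\E M_m\le Bp^{|S|}$.
\proofend

Fix a vertex $v$. It can fail to be active in two ways.

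Let $F_1$ be the event that $x_v>1/2$. Put $Y=\sum_{u\in N^-(v)}y_u$. The
update rule gives $x_v\le p\,4^Y$. On $F_1$ we therefore have
$2Y\ge\log(1/(2p))\ge\frac12\log(1/p)$. Since $y_u\le x_u$, the claim gives
$$
\E\left[x_v{\bf 1}_{F_1}\right]\le\frac{4\,\E[x_vY]}{\log(1/p)}
\le\frac{4Bp^2d}{\log(1/p)}\le 4Bc_0\,p .
$$

Let $F_2$ be the event that some clique $Q\subseteq N^-(v)$ has
$\sigma:=\sum_{u\in Q}y_u>1$. Since each $y_u$ is at most $1/2$, such a clique
satisfies
$$
\sum_{\{u,u'\}\subseteq Q}y_uy_{u'}
=\frac12\Bigl(\sigma^2-\sum_{u\in Q}y_u^2\Bigr)
\ge\frac12\Bigl(\sigma^2-\frac\sigma2\Bigr)\ge\frac14 .
$$
Summing over all the edges $uu'$ spanned by $N^-(v)$, and using the claim
again, we get
$$
\E\left[x_v{\bf 1}_{F_2}\right]\le 4\sum_{uu'}\E[x_vx_ux_{u'}]
\le 4Bp^3t\le 4Bc_0\,p .
$$
Outside $F_1\cup F_2$ we have $y_v=x_v$. Hence $\E y_v\ge(1-8Bc_0)p$, and the
lemma holds with $c_0=1/(16B)$.
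\proofend

\subsection{The proof}

Let $s$ and $w$ be real numbers with $2\le w\le s$. We call a finite set $L$ of
lines in $\P^3$ an \emph{$(s,w)$-set} if it lies on a surface of degree at most
$s$ and $\omega(L)\le w$. We will color $L$ in rounds, each of which halves
$s$.

The first step is the decomposition of~\cite[Section 2.2]{SS}, adjusted so
that it bounds the maximum degree of the intersection graph.

\begin{lemma} \label{le:split}
Every $(s,w)$-set $L$ has a partition $L=L_0\cup L_1\cup L_2$ such that
$|L_0|\le 14s^2$, no regulus contains more than $3s$ lines of $L_0$, and both
$G(L_1)$ and $G(L_2)$ have maximum degree at most $2s$.
\end{lemma}

\noindent{\bf Proof.}
Let $W_1,\ldots,W_k$ be the irreducible components over $\cplx$ of a surface of
degree at most $s$ that contains $L$. Let $e_j$ be the degree of $W_j$, so
$\sum_je_j\le s$. At most $s/2$ components are singly ruled. By an \emph{apex}
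we mean the apex of one of these components that is a cone. We put into $L_0$
the following lines of $L$.
\begin{enumerate}
\item[(i)] The lines in planar components. There are at most $sw\le s^2$ of
them.
\item[(ii)] The lines in non-ruled components. By Lemma~\ref{le:ruled}(a),
there are at most $11s^2$ of them.
\item[(iii)] The lines in two or more components. By B\'ezout's theorem, there
are at most $\sum_{i<j}e_ie_j\le s^2/2$ of them.
\item[(iv)] The exceptional lines of singly ruled components. There are at most
$s$ of them.
\item[(v)] The lines through two distinct apices. There are at most $s^2/8$ of
them.
\end{enumerate}
Thus $|L_0|\le 14s^2$.

Let $R$ be a regulus. Every line of types (i)--(iv) lies in a component
different from $R$, so by B\'ezout's theorem $R$ contains at most
$\sum_j2e_j\le 2s$ such lines. Each apex lies on at most two lines of $R$, so
$R$ contains at most $s$ lines of type (v).

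Each remaining line lies in exactly one component, which is a regulus or is
singly ruled. For each regulus component, put the remaining lines of one
ruling into $L_1$ and those of the other ruling into $L_2$. Put the remaining
lines of the singly ruled components, all of which are generators, into $L_1$.

Let $\ell\in L_a$, where $a\in\{1,2\}$. The line $\ell$ passes through at most
one apex, and it meets fewer than $w$ lines of $L_a$ there. We claim that,
away from the apices, it meets at most $e_j$ other lines of $L_a$ that lie in
$W_j$. If $W_j$ is singly ruled, this is Lemma~\ref{le:ruled}(b). If $W_j$ is a
regulus that contains $\ell$, the lines in question belong to the ruling of
$\ell$ and miss it. If $W_j$ is a regulus that does not contain $\ell$, then
$\ell$ meets $W_j$ in at most two points, each of which lies on one line of the
relevant ruling. Hence the degree of $\ell$ in $G(L_a)$ is at most
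$w+\sum_je_j\le 2s$.
\proofend

\begin{lemma} \label{le:order}
The set $L_0$ of Lemma~\ref{le:split} can be ordered so that, in $G(L_0)$,
every line has $O(s\log w)$ earlier neighbors, and these neighbors span
$O(sw)$ edges.
\end{lemma}

\noindent{\bf Proof.}
Let $L'\subseteq L_0$ consist of $m\ge 1$ lines, and let $P_r$ be the number of
points incident to at least $r$ of them. Then $P_r=0$ for $r>w$. No plane
contains more than $w$ of the lines, so Theorem~\ref{th:gk} applies with
$b=3s$. Since $m\le 14s^2$ and $w\le s$, it gives $P_r=O(ms/r^2)$ for
$2\le r\le w$. Hence the number of edges of $G(L')$ is
$$
\sum_{2\le r\le w}(r-1)P_r=O(ms\log w),
$$
and the number of concurrent triples of lines is
$$
\sum_{3\le r\le w}\binom{r-1}{2}P_r=O(msw).
$$

Projective duality maps lines to lines and preserves the intersection graph.
It maps the lines of a regulus to the lines of a regulus, and it exchanges
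concurrency with coplanarity. The dual of $L'$ thus satisfies the same
hypotheses, so $L'$ also has $O(msw)$ coplanar triples. Therefore $G(L')$ has
$O(msw)$ triangles.

By Markov's inequality, some line of $L'$ has both its degree and its number
of triangles at most three times the respective averages. Starting from
$L'=L_0$, we place such a line last, delete it, and repeat.
\proofend

One round of the coloring is described by the following proposition.

\begin{proposition} \label{pr:round}
There is a constant $s_0\ge 16$ for which the following holds. If $s\ge s_0$,
then from every $(s,w)$-set one can remove $O(s\log w/\log s)$ independent sets
so that the remaining lines form an $(s/2,\min\{w,s/2\})$-set.
\end{proposition}

\noindent{\bf Proof.}
Partition the set as in Lemma~\ref{le:split}, and put $\Delta=\lceil 2s\rceil$.
By $(*)$, two adjacent lines have fewer than $2w$ common neighbors. Thus every
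neighborhood in $G(L_1)$ or $G(L_2)$ spans at most $\Delta w$ edges, and
Theorem~\ref{th:aks} applies with $f=\Delta/w\ge 2$. The numbers $\log f$ and
$\log w$ are both at least $1$, and their sum is $\log\Delta$, so their product
is at least $\frac12\log\Delta$. Hence $L_1\cup L_2$ is covered by
$O(s\log w/\log s)$ independent sets.

We turn to $L_0$. Order it as in Lemma~\ref{le:order}. The hypotheses of
Lemma~\ref{le:rand} on the ordering then hold with $d=Cs\log w$ and $t=Csw$,
for a constant $C$. Put
$$
p=\frac{c\log s}{s\log w},
$$
where $c>0$ is a sufficiently small constant. Then $c/s\le p\le 1/4$ and
$\log(1/p)\ge\frac12\log s$. Moreover,
$$
pd=Cc\log s \qquad\text{and}\qquad
p^2t=Cc^2\cdot\frac{w/\log^2w}{s/\log^2s}=O(c^2),
$$
because $2\le w\le s$ and the function $x/\log^2x$ increases for $x\ge 8$. So
(\ref{eq:p}) holds if $c$ is small enough.

Draw $k=\lceil 14/p\rceil$ independent copies $I_1,\ldots,I_k$ of the random
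set given by Lemma~\ref{le:rand}. Note that $k=O(s\log w/\log s)=O(s)$. Let
$L'$ be the set of lines of $L_0$ that belong to none of them. Each line of
$L_0$ belongs to $L'$ with probability at most $(1-p/2)^k\le e^{-7}<10^{-3}$.
By Markov's inequality, with probability at least $1/2$ we have
\begin{equation} \label{eq:few}
|L'|\le 0.028\,s^2\le s^2/24 .
\end{equation}

Next, consider a maximal clique $Q$ of $G(L_0)$ with at least two lines. It
consists of all the lines of $L_0$ through some intersection point, or of all
those in some plane spanned by two lines. So there are at most
$|L_0|^2=O(s^4)$ such cliques. The expectation of $|Q\cap L'|$ is at most
$10^{-3}s$. Each $I_j$ contains at most one line of $Q$, so changing one $I_j$
changes $|Q\cap L'|$ by at most $1$. McDiarmid's inequality gives
$$
\Pr\bigl[\,|Q\cap L'|>s/2\,\bigr]\le\exp\left(-\frac{s^2}{8k}\right)
=e^{-\Omega(s)} .
$$
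If $s_0$ is large enough, the sum of these probabilities over all $Q$ is less
than $1/2$. Hence some outcome satisfies both (\ref{eq:few}) and
$\omega(L')\le s/2$. By interpolation, (\ref{eq:few}) implies that $L'$ lies on
a surface of degree at most $s/2$.
\proofend

\paragraph{Iterating.}
Let $L$, $D$ and $w$ be as in Theorem~\ref{th:col}, and put $s=\max\{D,w\}$, so
that $L$ is an $(s,w)$-set. Apply Proposition~\ref{pr:round} with the
successive parameters $s,s/2,s/4,\ldots$, for as long as they are at least
$s_0$. For $x\ge 16$, halving $x$ multiplies $x/\log x$ by at most $2/3$. The
total number of independent sets removed is therefore
$$
O\Biggl(\log w\sum_{j\ge 0:\ s/2^j\ge s_0}\frac{s/2^j}{\log(s/2^j)}\Biggr)
=O\left(\frac{s\log w}{\log s}\right).
$$
The lines that remain form an $(s_0,s_0)$-set. By Lemma~\ref{le:split} and
greedy coloring, they need only $O(1)$ further colors. Finally,
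$s\log w/\log s$ equals $w$ if $s=w$, and equals $D\log w/\log D$ if $s=D$.
This proves Theorem~\ref{th:col}.
\proofend

\paragraph{Arbitrary sets of lines.}
We now deduce Corollary~\ref{cor:proj}. Part (a) is trivial when
$\omega(L)=1$. Otherwise, apply Theorem~\ref{th:col} with
$D=\lfloor\sqrt{6n}\rfloor$ and $w=\omega(L)\le n$, and use
$\alpha(L)\ge n/\chi(L)$. For part (b), remove cliques of size greater than
$\sqrt n$ one at a time, for as long as possible. At most $\sqrt n$ cliques are
removed, and by part (a) the remaining lines can be colored with $O(\sqrt n)$
colors.
\proofend

\section{Proof of Theorem~\ref{th:aff}} \label{sec:aff}

We work in $\reals^3$, and treat higher dimensions in the last paragraph of
the section.

\subsection{Preliminaries: Planar incidences}

The Szemer\'edi--Trotter theorem~\cite{SzT} states that $M$ points and $K$
lines in a real plane have $O(M^{2/3}K^{2/3}+M+K)$ incidences. Equivalently,
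for $r\ge 2$, the number of points incident to at least $r$ of $K$ given lines
is $O(K^2/r^3+K/r)$. We separate the two ranges of this bound.

\begin{lemma} \label{le:planar}
Given $K$ distinct lines in a real plane, let $r(P)$ be the number of them
that pass through the point $P$.

\smallskip\noindent
(a) For $2\le r\le 2\sqrt K$, there are $O(K^2/r^3)$ points with $r(P)\ge r$.

\smallskip\noindent
(b) The sum of $r(P)$ over the points with $r(P)\ge 2\sqrt K$ is at most $2K$.
\end{lemma}

\noindent{\bf Proof.}
Part (a) is immediate. For (b), two points lie on at most one common line, so
any $j$ distinct points satisfy
$$
r(P_1)+\cdots+r(P_j)\le K+\binom j2 .
$$
If there were $j=\lceil\sqrt K\rceil$ points with $r(P)\ge 2\sqrt K$, this would
give $K\ge j\bigl(2\sqrt K-(j-1)/2\bigr)\ge 3K/2$. So there are fewer than
$\sqrt K$ such points, and the displayed inequality proves (b).
\proofend

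The lemma also holds for $K$ distinct planes in $\reals^3$, with the lines in
which they intersect playing the role of the points. To see this, cut the
configuration with a generic plane.

\subsection{The proof}

\begin{proposition} \label{pr:cross}
Let $\pi_1,\ldots,\pi_N$ be distinct planes in $\reals^3$, let
$K\ge\max\{N,2\}$, and put $m=NK$. For each $i$, let $L_i$ be a set of $K$
lines in $\pi_i$, none of which lies in another of the planes. Suppose that no
point of $\reals^3$ is incident to more than $w$ lines of $\bigcup_iL_i$. Then
the number $X$ of pairs of intersecting lines that belong to different sets
$L_i$ satisfies
$$
X=O\left(m^{3/2}\log m+mw\right).
$$
\end{proposition}

\noindent{\bf Proof.}
Call a line $\lambda$ an \emph{axis} if it lies in at least two of the planes,
and let $\mu(\lambda)$ be the number of planes that contain it. Let $r_i(P)$ be
the number of lines of $L_i$ through the point $P$. No axis belongs to $L_i$,
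so
\begin{equation} \label{eq:axis}
\sum_{P\in\lambda}r_i(P)\le K \qquad\text{for every $i$ and every axis $\lambda$.}
\end{equation}

A \emph{flag} is a triple $(P,\lambda,i)$ in which $\lambda$ is an axis,
$P\in\lambda\subset\pi_i$, and $r_i(P)\ge 1$. Suppose that a line of $L_i$ meets
a line of $L_j$ at $P$, where $i\ne j$. Then $P$ lies on the axis
$\lambda=\pi_i\cap\pi_j$. Name the indices so that $r_i(P)\ge r_j(P)$, breaking
ties arbitrarily, and charge the pair to the flag $(P,\lambda,i)$. This rule
has two properties:
\begin{enumerate}
\item[(C1)] For fixed $P$ and $i$, all the flags $(P,\lambda,i)$ together are
charged at most $w\,r_i(P)$ times.
\item[(C2)] A single flag $(P,\lambda,i)$ is charged at most
$\mu(\lambda)\,r_i(P)^2$ times.
\end{enumerate}

We first dispose of the very rich points and axes. By (C1) and
Lemma~\ref{le:planar}(b), applied in each plane, the flags with
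$r_i(P)\ge 2\sqrt K$ receive at most $N\cdot 2Kw=2mw$ charges. By the version of
Lemma~\ref{le:planar}(b) for planes, there are at most $2N$ pairs $(\lambda,i)$
with $\lambda\subset\pi_i$ and $\mu(\lambda)\ge 2\sqrt N$. By (C1) and
(\ref{eq:axis}), the flags of each such pair receive at most $Kw$ charges,
again for a total of at most $2mw$.

We group the other flags dyadically. Let $\mu$ and $r$ be powers of two with
$2\le\mu<2\sqrt N$ and $1\le r<2\sqrt K$. Let $T_{\mu,r}$ be the number of flags
with $\mu\le\mu(\lambda)<2\mu$ and $r\le r_i(P)<2r$, and let $X_{\mu,r}$ be the
number of charges they receive. By (C2),
$$
X_{\mu,r}\le 8\mu r^2\,T_{\mu,r}.
$$
Let $a_i$ be the number of axes in $\pi_i$ with $\mu\le\mu(\lambda)<2\mu$. The
version of Lemma~\ref{le:planar}(a) for planes gives
\begin{equation} \label{eq:ai}
\sum_ia_i\le 2\mu\cdot O(N^2/\mu^3)=O(N^2/\mu^2).
\end{equation}
Put $A=\sqrt{K/N}\ge 1$, and note that
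$$
N^2K=m^{3/2}/A,\qquad NK^2=Am^{3/2},\qquad
N^{5/3}K^{4/3}=m^{3/2}/A^{1/3}.
$$

Assume first that $r\le A\mu$. By (\ref{eq:axis}) and (\ref{eq:ai}), we have
$T_{\mu,r}\le\sum_ia_iK/r=O(N^2K/(\mu^2r))$. Hence
\begin{equation} \label{eq:small}
X_{\mu,r}=O\left(m^{3/2}\cdot\frac{r}{A\mu}\right).
\end{equation}

Assume next that $r>A\mu$, so that $r\ge 2$. By Lemma~\ref{le:planar}(a), the
plane $\pi_i$ contains $O(K^2/r^3)$ points with $r_i(P)\ge r$. Apply the
Szemer\'edi--Trotter theorem to these points and the $a_i$ axes, and sum over
$i$. H\"older's inequality and (\ref{eq:ai}) give
\begin{align*}
T_{\mu,r} &=O\left(\sum_i\left(\frac{K^{4/3}a_i^{2/3}}{r^2}
+\frac{K^2}{r^3}+a_i\right)\right)\\
&=O\left(\frac{N^{5/3}K^{4/3}}{\mu^{4/3}r^2}+\frac{NK^2}{r^3}
+\frac{N^2}{\mu^2}\right).
\end{align*}
Multiply by $8\mu r^2$. Since $r^2\le 4K$, the last term contributes
$O(N^2K/\mu)=O(m^{3/2}/\mu)$. We obtain
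\begin{equation} \label{eq:large}
X_{\mu,r}=O\left(m^{3/2}\left(\frac1{\mu^{1/3}}+\frac{A\mu}{r}\right)\right).
\end{equation}

For fixed $\mu$, the terms $r/(A\mu)$ in (\ref{eq:small}) and $A\mu/r$ in
(\ref{eq:large}) form geometric series with bounded sums. Hence
$$
\sum_rX_{\mu,r}=O\left(m^{3/2}\left(1+\mu^{-1/3}\log m\right)\right).
$$
There are $O(\log m)$ values of $\mu$, and the sum of $\mu^{-1/3}$ over powers
of two converges. Summing over $\mu$ thus gives $O(m^{3/2}\log m)$.
\proofend

\paragraph{Extracting rich planes.}
Let $L$ be a set of $n$ lines in $\reals^3$, and put $w=\omega(L)$. We may assume
that $\alpha(L)\le\sqrt n$, since otherwise (\ref{eq:aff}) holds. As long as some
plane contains at least $4\sqrt n$ of the remaining lines, remove all the
remaining lines of that plane, and call them a \emph{group}. Different groups
come from different planes. Let $L'$ be the set of lines left at the end.

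Suppose that $|L'|\ge n/2$, and regard the lines of $L'$ as lines in $\P^3$. A
clique of the projective intersection graph is coplanar, or concurrent at a
point of $\reals^3$, or consists of parallel lines. In these three cases its
size is at most $4\sqrt n$, $w$, and $\alpha(L)\le\sqrt n$, respectively. By
Corollary~\ref{cor:proj}(a), $L'$ contains $\Omega(n/(w+\sqrt n))$ pairwise skew
lines, and (\ref{eq:aff}) follows.

We may therefore assume that the groups contain at least $n/2$ lines. The size
of each group lies in an interval $[2K,4K)$, where $K$ is a power of two with
$\sqrt n<K\le n/2$. There are at most $\log n$ such values of $K$. For one of
them, the number $N$ of corresponding groups satisfies
\begin{equation} \label{eq:m}
\frac{n}{8\log n}\le NK\le\frac n2 .
\end{equation}
In particular, $N<K$. Each of these $N$ groups has fewer than $N$ lines that lie
in the plane of another of them. We discard those lines, and keep exactly $K$
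of the rest. The resulting sets $L_1,\ldots,L_N$ satisfy the hypotheses of
Proposition~\ref{pr:cross}. So, with $m=NK$ and a suitable constant $C\ge 1$, the
number of intersecting pairs from different sets is at most
$$
X^*=C\left(m^{3/2}\log m+mw\right).
$$

\paragraph{Choosing one direction in each plane.}
Coplanar lines with distinct directions pairwise intersect, so each $L_i$
consists of at most $w$ parallel classes. Put $q=m/(2X^*)$, and note that
$qw\le 1/2$. Independently for each $i$, select at most one parallel class of
$L_i$, in such a way that each class is selected with probability exactly $q$.

The expected number of selected lines is $qm$. Two selected lines from the same
set $L_i$ are parallel, and hence disjoint. Two lines from different sets are
both selected with probability $q^2$, so the expected number of intersecting
selected pairs is at most $q^2X^*=qm/2$. Deleting one line from each such pair
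leaves an independent set. Therefore
$$
\alpha(L)\ge\frac{qm}{2}=\frac{m}{4C\left(\sqrt m\log m+w\right)}
=\Omega\left(\min\left\{\frac mw,\ \frac{\sqrt m}{\log m}\right\}\right).
$$
Together with (\ref{eq:m}), this gives (\ref{eq:aff}). The assertion about the
exponent follows from (\ref{eq:aff}) and (\ref{eq:ex}).

\paragraph{Higher dimensions.}
Under a generic linear map from $\reals^d$ to $\reals^3$, the lines of $L$ go to
distinct lines. Intersecting pairs remain intersecting, parallel pairs remain
parallel, and skew pairs remain skew. The intersection graph is thus unchanged,
and the theorem holds for every $d\ge 3$.
\proofend

\section{Discussion}

\noindent{\bf (1)}
The logarithmic loss in Theorem~\ref{th:aff} arises only when planes contain
many parallel lines. Suppose that no plane contains more than $k$ pairwise
parallel lines of a set $L$ in $\reals^3$. Then every plane contains at most
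$k\,\omega(L)$ lines, so the projective intersection graph has clique number at
most $\max\{k\,\omega(L),\alpha(L)\}$. Corollary~\ref{cor:proj}(a) now gives the
following bound, which is tight for constant $k$.

\begin{corollary}
Let $L$ be a set of $n$ distinct lines in $\reals^3$, such that no plane contains
more than $k$ pairwise parallel lines of $L$. Then
$\max\{\alpha(L),\omega(L)\}=\Omega\bigl(\sqrt{n/k}\bigr)$.
\end{corollary}

\noindent
It remains open whether $\Omega(\sqrt n)$ holds with no restriction on parallel
lines. In our proof, a factor of $\log n$ comes from
Proposition~\ref{pr:cross}, and a factor of $\sqrt{\log n}$ comes from passing to
groups of equal size.

\medskip

\noindent{\bf (2)}
Theorem~\ref{th:aff} also yields a coloring bound in $\reals^d$. If $n'$ lines
remain, then removing $O(\omega(L)\log n+\sqrt{n'}\log^{3/2}n)$ largest
independent sets halves their number. Hence
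$$
\chi(L)=O\left(\omega(L)\log^2n+\sqrt n\,\log^{3/2}n\right).
$$

\medskip

\noindent{\bf (3)}
We do not claim that Corollary~\ref{cor:proj}(a) is tight when $\omega(L)$ is
much smaller than $\sqrt n$. For bounded $\omega(L)$ it gives
$\chi(L)=O(\sqrt n/\log n)$. It would be interesting to decide whether the
exponent $1/2$ can be lowered in this case.

\medskip

\noindent{\bf (4)}
Section~\ref{sec:col} depends on the lines being real only through
Theorem~\ref{th:gk}. The same bound on rich points over $\cplx$ would extend
Theorem~\ref{th:col} and Corollary~\ref{cor:proj} to complex lines. A bound with
an additional factor of $m^\varepsilon$ would not suffice for our argument,
because Lemma~\ref{le:rand} absorbs only one logarithm.

\end{document}
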